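\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\Co}{\mathcal C}
\newcommand{\Ou}{\mathcal O}
\newcommand{\les}{\lesssim}

\title{Blow up of Small Solutions for Every Power in Semilinear Wave Equations with Variable Coefficients and Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for
$$u_{tt}-\partial_i(a_{ij}(x)\partial_j u)=|u_t|^p$$
outside a ball in $\mathbb R^3$, where $a_{ij}$ is smooth, uniformly elliptic and equal to $\delta_{ij}$ for large $|x|$. Small solutions are known to blow up when $1<p\le2$, and the Glassey conjecture predicts global existence when $p>2$. We construct a single matrix $a_{ij}$, with stably trapped rays, for which the problem has no critical exponent. For every $p>2$ there are smooth data, supported in a fixed compact set and arbitrarily small in any given Sobolev norm, whose solutions blow up in finite time. The shortest life span for data of size $\varepsilon$ is $\varepsilon^{-(p-1)+o(1)}$, so the bound given by local theory is essentially sharp. The same results hold without the obstacle.
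\end{abstract}

\section{Introduction}

We consider the initial-boundary value problem
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\partial_i(a_{ij}(x)\partial_ju)=|u_t|^p, & x\in\Omega^c,\ t>0,\\
u(0,x)=f(x),\quad u_t(0,x)=g(x), & x\in\Omega^c,\\
u|_{\partial\Omega}=0 .
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a smooth compact obstacle, possibly empty, and repeated indices are summed. The real symmetric matrix $a=(a_{ij})$ is smooth and satisfies
\begin{equation}\label{A}
C^{-1}\,\mathrm{Id}\le a(x)\le C\,\mathrm{Id},\qquad a(x)=\mathrm{Id}\ \text{ for } |x|\ge R .
\end{equation}

The Glassey conjecture says that $p_2(n)=1+2/(n-1)$ separates blow up from global existence of small solutions. With constant coefficients and no obstacle, blow up for $p\le p_2(n)$ goes back to John \cite{John} for $n=3$, and was proved in all dimensions by Zhou \cite{Zhou}. Global existence for $p>p_2(n)$ is due to Sideris \cite{Sid} for radial data with $n=3$, and to Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for general data with $n=2,3$. Hidano, Wang and Yokoyama \cite{HWY} treated radial data in higher dimensions.

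Zhou and Han \cite{ZH} proved blow up for $p\le p_2(n)$ under \eqref{A} alone, with no restriction on the rays, and they refer to $p_2(n)$ as the critical exponent of \eqref{P}. In the other direction, Wang \cite{W1,W2} proved global existence for $n=3$ and $p>2$ on asymptotically Euclidean manifolds and exterior domains which satisfy a local energy estimate, for example outside nontrapping obstacles. See also Shao \cite{Shao}.

These results leave open what happens when rays are trapped. Stable trapping produces very long-lived linear waves (Ralston \cite{Ral}), and Keir \cite{Keir} suggested that their slow decay should cause nonlinear instability. For related equations there is numerical evidence of turbulence \cite{BCPS}, and Kehle and Moschidis \cite{KM} proved growth of Sobolev norms on Schwarzschild--AdS space-times, leaving singularity formation open. We know of no earlier proof that trapping makes small solutions of \eqref{P} blow up for any $p>p_2(n)$. We show that for $n=3$ it can do so for all $p$.

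From now on $n=3$ and $p>2$. For $f,g\in C_0^\infty(\Omega^c)$, problem \eqref{P} has a unique maximal solution with $(u,u_t)\in C([0,T);H^3\times H^2)$. We write $T=T(f,g)$ for its life span. If $T<\infty$, then $\|u_t(t)\|_{L^\infty}$ is unbounded as $t\to T$.

\begin{theorem}\label{T1}
Let $\Omega\subset\mathbb R^3$ be the closed unit ball or the empty set. There are a smooth matrix $a$ satisfying \eqref{A} and a compact set $\mathcal K\subset\Omega^c$ with the following property. For every $p>2$, every integer $K\ge3$, every $\eta>0$ and all sufficiently small $\varepsilon>0$, there are $f,g\in C^\infty$, supported in $\mathcal K$, such that
$$\|f\|_{H^K}+\|g\|_{H^K}\le\varepsilon,\qquad T(f,g)\le\varepsilon^{-(p-1)-\eta}.$$
\end{theorem}

Together with \cite{ZH}, this shows that outside the ball small data global existence fails for \emph{every} $p>1$. This includes polynomial nonlinearities $u_t^{2k}$ of any order. The exponent $p-1$ is optimal, by the following elementary bound.

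\begin{theorem}\label{T2}
In the same setting there is $c=c(p)>0$ such that $T(f,g)\ge c\,\varepsilon^{-(p-1)}$ whenever $f,g\in C_0^\infty(\Omega^c)$ and $\|f\|_{H^3}+\|g\|_{H^2}\le\varepsilon$.
\end{theorem}

\begin{remark}
The profile of the data in Theorem \ref{T1} depends on $\varepsilon$. The theorem excludes global existence under a smallness condition in any Sobolev norm, weighted or not, which is the form of the results in \cite{W1,W2,Shao}. It makes no claim about $(\varepsilon f,\varepsilon g)$ for one fixed pair $(f,g)$. Our operator belongs to the class of \cite{ZH}; it is a Laplacian with respect to a smooth density, not a Laplace--Beltrami operator. We do not treat $n\ne3$, or trapping caused by the obstacle alone.
\end{remark}

Our solution is built from two waves. The first is a trapped axisymmetric wave $U$ with frequencies $m$ and $2m$, focused on circles around the axis. Its own rays cross these circles quickly, so it stays almost linear for a long time. However, $p|U_t|^{p-2}U_t$ has a positive time average near one circle, and this amplifies any wave running \emph{along} that circle. The second wave is such a pulse, much shorter and much weaker than $U$. It grows exponentially, overtakes $U$, and blows up by a Riccati mechanism.

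Section 2 contains the construction of $a$, a blow up criterion and the linear estimates. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\section{Preliminaries}

Put $F(s)=|s|^p$, $P=-\partial_i(a_{ij}\partial_j)$ with Dirichlet condition, and $\Box=\partial_t^2+P$. We write $\|\cdot\|$ for the norm of $L^2(\Omega^c)$ and $|\nabla z|_a^2=a\nabla z\cdot\nabla z$. The letter $I$ denotes a time interval of length at most $1$, and
$$\|z\|_E^2=\int(z_t^2+|\nabla z|_a^2)\,dx,\qquad \E_I(z)=\sup_I\|z\|_E+\|\Box z\|_{L^1(I;L^2)} .$$
By Hardy's inequality, $\|z\|_E$ controls $z$ in $L^2_{loc}$. We often use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|\nabla v\|_{L^4}^2\les\|v\|_{L^\infty}\|v\|_{H^2},\qquad \|v'\|_{L^4(S^1)}^2\les\|v\|_{L^\infty(S^1)}\|v''\|_{L^2(S^1)},
\end{equation}
which also hold for functions with values in a Hilbert space.

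Since $F\in C^2$ and $F(0)=0$, the map $v\mapsto F(v)$ preserves $D(P)=H^2\cap H_0^1$, and
\begin{equation}\label{tame}
\|F(v)\|_{H^2}\les\|v\|_{L^\infty}^{p-1}\|v\|_{H^2}.
\end{equation}
On bounded subsets of $D(P)$ it is Lipschitz in the $L^2$ norm. The usual iteration therefore gives unique solutions with $(u,u_t)\in C([0,T);D(P^{3/2})\times D(P))$, compactly supported at each time, which continue as long as $u_t$ is bounded. The same applies to equation \eqref{w} below.

\medskip\noindent\textbf{The coefficients.}
Let $\Sigma$ be the surface with coordinates $\xi=(\theta,y)$, $\theta\in\mathbb R/4\pi\mathbb Z$, $|y|<6/5$, and metric $dy^2+\cos^2y\,d\theta^2$. It is the double cover of a band around the equator of $S^2$. Let $h(y)\ge1$ solve $\Delta_\Sigma h=h/4$ with $h(0)=1$, $h'(0)=0$. Put $d\sigma=h^2\cos y\,dy\,d\theta$ and $\Delta_\sigma=h^{-2}\mathrm{div}(h^2\nabla_\xi)$. Then
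\begin{equation}\label{conj}
h\Delta_\sigma h^{-1}=\Delta_\Sigma-\tfrac14 .
\end{equation}

Let $\psi$ be the angle around the $x_3$-axis, and choose $\varrho(y)>0$ with $\varrho\varrho'=2h^2\cos y$. For large $R_0$, the formula
$$\Big(\tfrac12(x_1^2+x_2^2),\,x_3\Big)=\Big(R_0+\varrho(y)\cos\tfrac\theta2,\ \varrho(y)\sin\tfrac\theta2\Big)$$
identifies $\Sigma\times S^1_\psi$ with a toroidal shell in $\{|x|>2\}$, and $dx=d\sigma\,d\psi$. On $\T=\{|y|<1\}$ we define $a$ by $|\nabla z|_a^2=|\nabla_\xi z|^2+z_\psi^2$. On the rest of the shell we interpolate between this matrix and $\mathrm{Id}$ with a cutoff in $y$, and outside the shell we put $a=\mathrm{Id}$. Then \eqref{A} holds, $\partial_\psi$ commutes with $P$, and
$$P=-\Delta_\sigma-\partial_\psi^2\quad\text{on }\T .$$
We take $\mathcal K=\{|y|\le1/4\}$. Let $d(\xi)$ be the distance to the four points $y=0$, $\theta\in\pi\mathbb Z$, and let $\mathcal N_r=\{d<r\}\times S^1$.

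Our blow up criterion combines a test function with integration along characteristics, in the spirit of \cite{Zhou,ZH}.

\begin{lemma}\label{Lblow}
Let $r$ be small, let $D\subset\{|y|<1/2\}$ be a disc of radius $r$ in $\Sigma$, and let $\psi_0\in S^1$. Suppose that a solution of \eqref{P} satisfies, at time $t_0$,
$$\|u\|_E\le1,\qquad u_t\pm u_\psi\ge-1\ \text{ on }D\times S^1,\qquad u_t-u_\psi\ge r^{-9}\ \text{ on }D\times\{\psi_0\}.$$
Then $T\le t_0+2$.
\end{lemma}

\begin{proof}
Take $t_0=0$, suppose $T>2$, and put $p'=p/(p-1)<2$. Normalizing the power $2p'$ of a cutoff, we get $\varphi\ge0$ supported in $D$ with $\int\varphi\,d\sigma=1$ and $|\Delta_\sigma\varphi|\les r^{-4}\min\{1,\varphi^{1/p}\}$. Put
$$z=\int u\varphi\,d\sigma,\qquad H=\int|u_t|^p\varphi\,d\sigma\ge|z_t|^p,\qquad \Phi=\int u\,\Delta_\sigma\varphi\,d\sigma .$$
Writing $u=u(0)+\int_0^tu_t$, we obtain
$$z_{tt}-z_{\psi\psi}=H+\Phi,\qquad |\Phi(t,\psi)|\les r^{-4}\Big(1+\int_0^tH(t',\psi)^{1/p}dt'\Big).$$
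Multiply the equation by the decreasing function $\zeta=(1-t/2)^{p'}$ and integrate over $[0,2]\times S^1$. Since $|\zeta'|\les\zeta^{1/p}$ and $z_t(0)\ge-1$, we get
$$\iint H\zeta\les r^{-4}\Big(1+\iint(H\zeta)^{1/p}\Big),\qquad\text{so}\qquad\iint H\zeta\les r^{-4p'}.$$
It follows that $\int_0^1|\Phi(t,\psi\pm t)|\,dt\les r^{-4p'}$ for every $\psi$.

Now integrate along characteristics for $0\le t\le1$. We find $z_t+z_\psi\ge-Cr^{-4p'}$ everywhere. On the line $\psi=\psi_0+t$ we find $z_t-z_\psi\ge r^{-9}-Cr^{-4p'}+\int_0^tH$. Hence $Z=\frac12r^{-9}+\int_0^tH$ satisfies $z_t\ge Z/2$ on this line, and so $Z'\ge(Z/2)^p$. For small $r$ this forces $Z$ to blow up before $t=1$, a contradiction.
\end{proof}

\begin{lemma}\label{Lstr}
Let $2<q<\infty$ and $\frac32-\frac1q<s<2$. Then
$$\|z_t\|_{L^q(I;L^\infty)}\les\E_I(z)^{1-s/2}\big(\E_I(z)+\E_I(Pz)\big)^{s/2}.$$
\end{lemma}

\begin{proof}
We use the Strichartz estimate $\|z\|_{L^q(I;L^{\tilde q})}\les\E_I(z)$, where $\frac1q+\frac3{\tilde q}=\frac12$. It holds for the flat Dirichlet problem outside a ball \cite{SS} and for smooth coefficients without boundary \cite{Kap}. A partition of unity then gives it for $P$.

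Let $v_\lambda$ be the spectral piece of $v$ on which $1+\sqrt P\sim\lambda$. Apply the estimate to $e^{\pm it\sqrt P}v_\lambda$ and to $Pe^{\pm it\sqrt P}v_\lambda$. Elliptic regularity in $L^{\tilde q}$ and the Gagliardo--Nirenberg inequality give
$$\|e^{\pm it\sqrt P}v_\lambda\|_{L^q(I;L^\infty)}\les\lambda^{1+3/\tilde q}\|v_\lambda\|=\lambda^{3/2-1/q}\|v_\lambda\| .$$
Sum over dyadic $\lambda$ and use Duhamel's formula.
\end{proof}

\begin{lemma}\label{Lqm}
For each integer $j\ge1$ there is a complex-valued $\phi_j\in C_0^\infty(\{|y|<1/4\})$, independent of $\psi$, such that $\phi_j=1$ at $\xi=(0,0)$ and, for each $i\ge0$,
$$|\nabla^i\phi_j|\les j^i(1+jd)^{-1/2},\qquad\|(P-j^2)\phi_j\|_{C^i}\les e^{-cj}.$$
\end{lemma}

\begin{proof}
We superpose Gaussian beams through one point. For $|\alpha|\le1/10$ put
$$\zeta_\alpha=\cos y\cos\theta+\mathrm i(\cos\alpha\cos y\sin\theta+\sin\alpha\sin y).$$
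Then $1-|\zeta_\alpha|^2=(\cos\alpha\sin y-\sin\alpha\cos y\sin\theta)^2$. So $c\le|\zeta_\alpha|\le1$ for $|y|\le1/4$, and $|\zeta_\alpha|\le1-c$ for $1/5\le|y|\le1/4$.

Since $\theta$ has period $4\pi$, the power $\zeta_\alpha^l$ with $l=j-\frac12$ is single valued. We choose the branch equal to $1$ at $(0,0)$. It is locally the restriction to $S^2$ of a harmonic function homogeneous of degree $l$, so $(\frac14-\Delta_\Sigma)\zeta_\alpha^l=j^2\zeta_\alpha^l$. Take $\beta\in C_0^\infty(-\frac1{10},\frac1{10})$ with integral $1$, and $\chi_0\in C_0^\infty(-\frac14,\frac14)$ equal to $1$ on $[-\frac15,\frac15]$. Put
$$\phi_j=h^{-1}\chi_0(y)\int\zeta_\alpha^l\,\beta(\alpha)\,d\alpha .$$
The second estimate follows from \eqref{conj}.

In polar coordinates $(\vartheta,\omega)$ on $S^2$ centered at $(0,0)$, we have $\zeta_\alpha=\cos\vartheta+\mathrm i\sin\vartheta\cos(\omega-\alpha)$ and $\sin\vartheta\sim d$. The set $|\sin(\omega-\alpha)|\le(jd)^{-1/2}$ contributes $O((jd)^{-1/2})$ to the integral. On its complement, one integration by parts with $\zeta^l=\partial_\alpha\zeta^{l+1}/((l+1)\partial_\alpha\zeta)$ gives the same bound. Each derivative in $\xi$ produces integrals of the same form with a factor $O(j)$.
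\end{proof}

\begin{lemma}\label{Lsm}
For $0<r\le1/2$,
$$\int_I\int_{\mathcal N_r}|\nabla_\xi z|^2\les r\,\E_I(z)^2 .$$
If $z$ contains only Fourier modes $e^{\mathrm ik\psi}$ with $|k|\le k_0$, then also
$$\int_I\int_{\mathcal N_r}z_t^2\les r(1+k_0)^{1/2}\E_I(z)^2 .$$
\end{lemma}

\begin{proof}
Multiply $z$ by $h$ and by a cutoff to a disc of radius $3/4$ about one of the four points. The term coming from $\nabla h$ is harmless, since $\int_{\mathcal N_r}z^2\les r^{4/3}\|z\|_{L^6}^2$. By \eqref{conj} and Duhamel's formula, it suffices to treat free waves on $S^2\times S^1$ of the form
$$\sum_{k,l}e^{\mathrm ik\psi\pm\mathrm i\lambda t}\lambda^{-1}c_{kl}(\xi),\qquad\lambda^2=k^2+(l+\tfrac12)^2 .$$
Here $c_{kl}$ is a spherical harmonic of degree $l$, and the energy is comparable to $\sum\|c_{kl}\|_{L^2(S^2)}^2$. Different $k$ are orthogonal, so we fix $k$.

On any disc of radius $r$ we have $\int|c_{kl}|^2\les r\|c_{kl}\|_{L^2(S^2)}^2$. For $r\ge1/l$ this is \cite[(1.11)]{So}. For smaller $r$ it follows from $\|c_{kl}\|_{L^\infty}^2\les(l+1)\|c_{kl}\|_{L^2}^2$. Also, for vectors $c_\lambda$ in a Hilbert space,
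$$\int_I\Big\|\sum e^{\mathrm i\lambda t}c_\lambda\Big\|^2dt\les\sum_{j}\Big(\sum_{j\le\lambda<j+1}\|c_\lambda\|\Big)^2 .$$
To see this, majorize $1_I$ by a function with Fourier transform supported in $[-1,1]$.

Let $n_j$ be the number of $l$ with $j\le\lambda<j+1$, and let $l_j$ be the largest of them. Then $n_j\le l_j+1$ and $n_j\les1+(j+1)/(l_j+1)$. Thus $n_j\les(j+1)^{1/2}$, and $n_j\les1$ when $j\ge2|k|$. So $n_j\les(1+|k|)^{1/2}$, and Cauchy--Schwarz gives the second estimate.

For the first estimate, apply the three rotation fields of $S^2$. They preserve harmonics of degree $l$ and have norm at most $l$ on them. It remains to note that $n_jl_j^2/(j+1)^2\les1$.
\end{proof}

\noindent\textbf{The parameters.}
Fix $N\ge10$ and $\Theta\ge1$. The integer $m$ is always taken large in terms of all other parameters. Put
$$\delta=m^{-N},\qquad\mu=\delta^{p-1},\qquad T_0=\Theta\mu^{-1}\log m .$$
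Constants $C,c$ and those in $\les$ may depend on $p$ and $N$. They do \emph{not} depend on $m$, on $\Theta$, or on the number $A$ introduced in Section 3. In particular $T_0\le m^C$, and $\mu T_0m^{-c}\to0$.

Let $\rho=(1+md)^{-1/2}1_{\mathcal K}$. Summing Lemma \ref{Lsm} over dyadic $r\ge1/m$, we find that for axisymmetric $z$ and $\alpha>0$,
\begin{equation}\label{wt}
\begin{aligned}
\int_I\!\int\rho^\alpha|z_t|&\les m^{-\min(\alpha,3)/2}(\log m)\,\E_I(z),\\
\int_I\!\int\rho^\alpha z_t^2&\les m^{-\min(\alpha,2)/2}(\log m)\,\E_I(z)^2 .
\end{aligned}
\end{equation}

The mean of $F'(\cos s+c_0\cos2s)$ over a period vanishes at $c_0=0$. Its derivative there is $p(p-1)$ times the mean of $|\cos s|^{p-2}\cos2s$, which is positive because $p>2$. Fix $c_0>0$ for which the mean is a positive number $\gamma_0$. Define
$$U_0=\delta\,\mathrm{Re}\Big(\frac{e^{\mathrm imt}\phi_m}{\mathrm im}+c_0\frac{e^{2\mathrm imt}\phi_{2m}}{2\mathrm im}\Big),\qquad v_0=\partial_tU_0,\qquad V_0=F'(v_0).$$
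By Lemma \ref{Lqm},
$$\Box U_0=O(e^{-cm})\ \text{in }H^2,\quad|\nabla^iv_0|\les\delta m^i\rho,\quad|V_0|\les\mu\rho^{p-1},\quad|\nabla_{t,x}V_0|\les\mu m .$$
The function $V_0$ has period $2\pi/m$ in $t$. Let $\overline V_0(\xi)$ be its time average, and write $\max\overline V_0=\overline V_0(\xi_m)=\gamma\mu$. Then $\gamma_0\le\gamma\le C$ and $d(\xi_m)\les1/m$. Finally put
$$b(t)=\delta e^{-\gamma\mu(T_0-t)/2}.$$

The next lemma says that no wave is amplified faster than one running along the circle $\xi=\xi_m$.

\begin{lemma}\label{Lgr}
For every finite energy $z$ and $0\le t\le T_0$,
$$\frac{\|z(t)\|_E}{b(t)}\les\frac{\|z(0)\|_E}{b(0)}+\int_0^t\frac{\|\Box z-V_0z_t\|}{b}\,dt' .$$
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{av}
2\int_I\!\int V_0z_t^2\le\gamma\mu\int_I\|z\|_E^2\,dt+C\mu m^{-c}\E_I(z)^2 .
\end{equation}
Let $V_1$ be $V_0$ cut off smoothly to $\mathcal N_r$, where $r=m^{-9/10}$. Then $|V_0-V_1|\les\mu m^{-c}$, so we may replace $V_0$ by $V_1$. Split $z$ into its $\psi$-modes with $|k|\le m^{3/2}$ and with $|k|>m^{3/2}$. These parts are orthogonal in \eqref{av}. By Lemma \ref{Lsm}, the first contributes $O(\mu rm^{3/4}\E_I^2)=O(\mu m^{-3/20}\E_I^2)$.

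For the second part, $\|z\|_{L^2(\T)}\les m^{-3/2}\|z\|_E$. Integrating $V_1z\Box z$ by parts gives
$$\int_I\!\int V_1(z_t^2-|\nabla z|_a^2)=O(\mu m^{-1/2}\E_I^2).$$
So it suffices to estimate $\int_I\int V_1\mathbf e$, where $\mathbf e=z_t^2+|\nabla z|_a^2$. Write $V_1=\overline V_1+\partial_tV_2$, with $\overline V_1\le\gamma\mu$, $|V_2|\les\mu/m$ and $|\nabla V_2|\les\mu$. The function $V_2$ is independent of $\psi$ and supported in $\mathcal N_r$. From $\partial_t\mathbf e=2\,\mathrm{div}(z_ta\nabla z)+2z_t\Box z$ and Lemma \ref{Lsm}, we get
$$\Big|\int_I\!\int\mathbf e\,\partial_tV_2\Big|\les\frac\mu m\E_I^2+\mu\int_I\!\int_{\mathcal N_r}|z_t||\nabla_\xi z|\les\mu r^{1/2}\E_I^2 .$$
This proves \eqref{av}.

For $I=[j,j+1]$ put $e_j=\|z(j)\|_E$ and $f_j=\|\Box z-V_0z_t\|_{L^1(I;L^2)}$. The energy inequality gives $\sup_I\|z\|_E\le(1+C\mu)e_j+Cf_j$ and $\E_I(z)\les e_j+f_j$. The energy identity and \eqref{av} then give
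$$e_{j+1}\le(1+\gamma\mu/2+C\mu m^{-c})e_j+Cf_j .$$
Since $\mu T_0m^{-c}\to0$, iteration proves the lemma.
\end{proof}

\section{The proof of Theorem \ref{T1}}

Let $\iota>0$ be small in terms of $p$. Put $q=2+\iota$ if $p\le3$, and $q=p-1$ if $p>3$. Put $s=\frac32-\frac1q+\iota\in(1,2)$. We first show that the axisymmetric wave stays close to $U_0$.

\begin{lemma}\label{LU}
The solution $U$ of \eqref{P} with the initial data of $U_0$ is axisymmetric and exists on $[0,T_0]$. There $\|U\|_E\les\delta$, and $Y=U_t$ satisfies
$$\|Y\|_{H^2}\les\delta m^{3/2},\qquad\|Y-v_0\|_{L^\infty(\T)}+\|Y-v_0\|_{L^q(I;L^\infty)}\les\delta m^{-c}.$$
\end{lemma}

\begin{proof}
Axisymmetry follows from uniqueness. Put $e=U-U_0$ and $a_0=\delta m^{-\min(p,3)/2+\iota}$. Put $a_2=\delta m^{1+\iota}$ if $p\le3$, and $a_2=\delta m^{1/2+\iota}$ if $p>3$. Note that $m^2a_0\le a_2$. We use a continuity argument with the hypotheses
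$$\|e\|_E\le a_0,\qquad\|Pe\|_E\le a_2 .$$
They give $\|Y\|_{H^2}\les\delta m^{3/2}$. By \eqref{tame} and $N\ge10$, we get $\|\Box e\|_{H^2}\les\delta m^{-7}$. Hence $\E_I(e)\les a_0$ and $\E_I(Pe)\les a_2$.

On $\T$ the function $e_t$ depends on two variables only. So
$$\|e_t\|_{L^\infty(\T)}\les\|e_t\|_{H^{1+\iota}}\les\delta\beta,\qquad\beta=\begin{cases}m^{-(p-2)/4+C\iota},&p\le3,\\ m^{-1/2+C\iota},&p>3.\end{cases}$$
Lemma \ref{Lstr} bounds $\|e_t\|_{L^q(I;L^\infty)}$ by $\delta m^{-(p-2)/4+C\iota}$ if $p\le3$, and by $\delta m^{-1/q+C\iota}$ if $p>3$. These are the asserted estimates. As $q\ge p-1$, they also give
\begin{equation}\label{small}
\int_I(\delta+\|e_t\|_{L^\infty})^{p-2}\|e_t\|_{L^\infty}\,dt\les\mu m^{-c}.
\end{equation}

It remains to improve the hypotheses. We omit the exponentially small term $\Box U_0$. We have $|\Box e|\les\delta^p\rho^p+|e_t|^p$. From $PF(Y)=F'(Y)PY-F''(Y)|\nabla Y|_a^2$ we also have
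\begin{align*}
|\Box Pe|\les{}&\delta^pm^2(\rho^p+\beta^{p-2}\rho^2)+\mu m^2\beta^{p-2}|e_t|\\
&+(\mu\rho^{p-1}+|e_t|^{p-1})|Pe_t|+(\delta+|e_t|)^{p-2}|\nabla e_t|^2 .
\end{align*}
By \eqref{wt}, \eqref{small} and \eqref{GN},
\begin{align*}
\int_I\!\int|\Box e||e_t|&\les\mu\big(\delta m^{-\min(p,3)/2}a_0\log m+m^{-c}a_0^2\big),\\
\int_I\!\int|\Box Pe||Pe_t|&\les\mu\big(\delta(m^{2-\min(p,3)/2}+m\beta^{p-2})a_2\log m+m^{-c}a_2^2\big).
\end{align*}
If $p>3$, then $\beta^{p-2}\le m^{-1/2}$ for small $\iota$. So in all cases the right sides are $O(\mu m^{-c}a_0^2)$ and $O(\mu m^{-c}a_2^2)$. Summing over $O(T_0)$ intervals gives $\|e\|_E=o(a_0)$ and $\|Pe\|_E=o(a_2)$.
\end{proof}

\noindent\textbf{A regularized nonlinearity.}
When $p<3$, the function $F''$ is not Lipschitz, and we use a regularization argument of Bona--Smith type \cite{BS}. In this case let $F_\tau$ be the convolution of $F$ with an even mollifier of width $\tau\le\delta/m$, and put $\nu=(3-p)/2<1/2$. Then
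\begin{equation}\label{reg}
\begin{gathered}
|F_\tau'-F'|\les\tau^{p-1},\qquad|F_\tau''(v)|\les(|v|+\tau)^{p-2},\\
|F_\tau''(v+v')-F_\tau''(v)|\les|v'|(|v|+\tau)^{-2\nu}.
\end{gathered}
\end{equation}
When $p\ge3$, put $F_\tau=F$ and $\nu=0$.

For $n\ge\delta/m$ write $\kappa[n]=\delta^{p-2}n+n^{p-1}$. In both cases,
\begin{equation}\label{kap}
|F_\tau'(v_0+v)-V_0|+n|F_\tau''(v_0+v)|\les\kappa[n]\qquad\text{if }|v|\les n .
\end{equation}

\medskip\noindent\textbf{The profile of the pulse.}
Let $D$ be the disc of radius $m^{-2}$ about $\xi_m$, and let $2D$, $3D$ be its dilates. Let $M=m^{18}$. For $0\le t'\le t\le T_0$, periodicity gives
\begin{equation}\label{int}
\int_{t'}^tV_0\le\gamma\mu(t-t')+C\ \text{ on }\T,\qquad\Big|\int_{t'}^tV_0-\gamma\mu(t-t')\Big|\le C\ \text{ on }3D .
\end{equation}
Here we used $\overline V_0\ge\gamma\mu-C\mu/m$ on $3D$. By Lemma \ref{LU}, the same bounds hold with $F'(Y)$ in place of $V_0$.

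For $\xi\in3D$ let $W_*(t,\xi)>0$ be the solution of
\begin{equation}\label{ode}
2\partial_tW=F(Y+W)-F(Y)
\end{equation}
with $W_*(T_0,\xi)=M$. The right side is at least $F'(Y)W+cW^p$. So $Z=e^\Gamma W_*$, where $\Gamma=\frac12\int_t^{T_0}F'(Y)$, satisfies $Z'\ge ce^{-(p-1)\Gamma}Z^p$. Integrating and using \eqref{int}, we get
$$W_*\le B(t):=C_0\,e^{-\gamma\mu(T_0-t)/2}\big(M^{1-p}+\min\{T_0-t,\mu^{-1}\}\big)^{-1/(p-1)},$$
with a constant $C_0\ge2$. We have $b\le B\le m^Cb$ and $B(0)\les b(0)$. Put $n_0=B+\|Y-v_0\|_{L^\infty}+\delta/m$. Direct integration and Lemma \ref{LU} give
\begin{equation}\label{log}
\int_0^{T_0}\kappa[n_0]\,dt\les\log m .
\end{equation}

Let $\Lambda=m^A$, where $A$ will be large. Take $\chi_*\in C_0^\infty(-1,1)$ with $0\le\chi_*\le1$ and $\chi_*(0)=1$. Let $\chi_D$ be a standard cutoff, equal to $1$ on $D$ and supported in $2D$. For $\psi_0\in[-\pi,\pi]$, let $W(t,\xi,\psi_0)$ solve \eqref{ode} with initial value $\chi_*(\Lambda\psi_0)\chi_D(\xi)W_*(0,\xi)$. By comparison,
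\begin{equation}\label{W}
0\le W\le B,\qquad W(T_0,\xi,0)=M\ \text{ for }\xi\in D .
\end{equation}
Let $\varpi(\xi)$ be the mollification of $\chi_DW_*(0,\cdot)$ at a scale $\tau_1$. Let $W_\tau$ solve \eqref{ode} with $F_\tau$ in place of $F$ and with initial value $\chi_*(\Lambda\psi_0)\varpi(\xi)$.

\begin{lemma}\label{LW}
There is $C_1=C_1(p,N)$ such that, with $\tau_1=m^{-C_1}$, we have for all $\tau\le\tau_1$
$$|W_\tau-W|\le b/4,\qquad\|W_\tau\|_{C^{1/2}_\xi}\le m^Cb\qquad\text{on }[0,T_0].$$
\end{lemma}

\begin{proof}
By Sobolev embedding, $\|Y\|_{C^{1/2}}\le1$. Consider two solutions of \eqref{ode}, or of its regularization, at points $\xi$ and $\xi'$, both bounded by $2B$. By \eqref{kap}, their difference $Z$ satisfies
$$2Z'=\widetilde VZ+O(m^Cb\,|\xi-\xi'|^{1/2}),\qquad|\widetilde V-V_0|\les\kappa[n_0].$$
Integrating backward from $T_0$ and using \eqref{int} and \eqref{log}, we get $\|W_*(0)\|_{C^{1/2}(3D)}\le m^Cb(0)$. So $|W_\tau-W|\le m^C\tau_1^{1/2}b$ at $t=0$.

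As long as $|W_\tau|\le2B$, the difference $W_\tau-W$ obeys the same kind of equation, with error $O(\tau^{p-1}B)$. Integrating forward gives $|W_\tau-W|\le m^C\tau_1^{1/2}b$, where $C$ does not depend on $\tau_1$. Choose $C_1$ large and use continuity. The H\"older bound follows by integrating the displayed equation forward.
\end{proof}

\noindent\textbf{Energy estimates for the pulse.}
For $\tau\le\tau_1$ let $w=w_\tau$ solve the Dirichlet problem
\begin{equation}\label{w}
\Box w=G:=F_\tau(Y+w_t)-F_\tau(Y),\qquad w(0)=0,\quad w_t(0)=2\chi_*(\Lambda\psi)\varpi(\xi).
\end{equation}
Its expected energy norm is $S(t)=\Lambda^{-1/2}b(t)$. The operator $L=P+\partial_\psi^2$ commutes with $\Box$ everywhere and equals $-\Delta_\sigma$ on $\T$.

Put $\Co=\{|y|<0.7\}$ and $\Ou=\Omega^c\setminus\{|y|\le0.6\}$. Let $0\le\chi\le1$ be smooth and axisymmetric, with $\chi=0$ on $\{|y|\le0.3\}$ and $\chi=1$ outside $\{|y|<0.4\}$. Define
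$$X_0=\|w\|_E,\quad X_1=\Lambda^{-2}\|\partial_\psi^2w\|_E,\quad X_2=\|Lw\|_E,\quad X_3=\|\chi^2\partial_\psi^2w\|_E,$$
and $X=X_0+X_2+X_3$. Bold letters $\mathbf X_i$, $\mathbf X$ denote the same quantities with $\E_I$ in place of $\|\cdot\|_E$. For $t_1\le T_0$ put
$$n_1=\|w_t\|_{L^\infty_\xi L^2_\psi(\Co)},\qquad n_2=\|w_t\|_{L^\infty(\Ou)},\qquad J=\big\|(n_1+n_2)/S\big\|_{L^q(0,t_1)} .$$

Elliptic regularity in $\xi$ gives $\|w_t\|_{L^2_\psi H^2_\xi(\Co)}\les X_0+X_2$, and hence $n_1\les(X_0X)^{1/2}$. Where $\chi=1$ we have $Pw=Lw-\chi^2\partial_\psi^2w$, so $\|w_t\|_{H^2(\Ou)}\les X$. If $\chi_1=1$ on $\Ou$ and $\chi_1=0$ on $\{|y|\le0.5\}$, then for the same reason $\E_I(P\chi_1w)\les\mathbf X$. Lemma \ref{Lstr}, applied to $\chi_1w$, now gives
\begin{equation}\label{J}
\|n_1+n_2\|_{L^q(I)}\les\mathbf X_0^{1-s/2}\,\mathbf X^{s/2}.
\end{equation}
This inequality does not use the equation, so it also applies to differences of solutions.

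\begin{lemma}\label{LE}
Let $A$ be large in terms of $p$ and $N$. Suppose that on $[0,t_1]$
\begin{equation}\label{H}
\|w_t\|_{L^\infty(\Co)}\le4B,\qquad J\le\Lambda^{1/4}.
\end{equation}
Then for $t\in I\subset[0,t_1]$,
$$\mathbf X_0+\mathbf X_1\le m^CS(t),\qquad\mathbf X\le m^C\tau^{-\nu}(1+J)S(t).$$
\end{lemma}

\begin{proof}
Put $v=Y+w_t$ and $\kappa=\kappa[n_0+n_2]$. By \eqref{H}, $\|n_2\|_{L^q(0,t_1)}\le\Lambda^{-1/4}$. So \eqref{log} gives $\int\kappa\les\log m$. Initially $X_0+X_1+X_2\le m^CS$ and $X_3=0$.

By \eqref{kap} and the second inequality in \eqref{GN},
$$\|G-V_0w_t\|\les\kappa X_0,\qquad\|\partial_\psi^2G-V_0\partial_\psi^2w_t\|\les\kappa\Lambda^2X_1 .$$
Lemma \ref{Lgr} and Gronwall's inequality give $X_0+X_1\le m^CS$.

\emph{The equation for $z=\chi^2\partial_\psi^2w$.} In the same way, $\|\chi^2\partial_\psi^2G-V_0z_t\|\les\kappa X_3$. The commutator $[P,\chi^2]\partial_\psi^2w$ is supported in $\T$ and contains no further $\psi$-derivative.

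Since $\chi\ge0$ is smooth, $|\nabla\chi|^2\les\chi$. Hence $|\Delta_\sigma\chi^2|\les\chi$. Also $\chi_2=\chi^2|\nabla\chi|^2$ satisfies $\chi_2+|\Delta_\sigma\chi_2|\les\chi^2$. Integrating by parts in $\T$, we obtain
\begin{align*}
\int_\T\chi^2(\partial_\psi^2w)^2&=-\int_\T\partial_\psi z\,\partial_\psi w\les X_3X_0,\\
\int_\T\chi_2|\nabla_\xi\partial_\psi^2w|^2&=\int_\T\chi_2\,\partial_\psi^3w\,\Delta_\sigma\partial_\psi w+\frac12\int_\T(\Delta_\sigma\chi_2)(\partial_\psi^2w)^2\les X_3(X_0+X_2).
\end{align*}
Therefore
\begin{equation}\label{X3}
\|\Box z-V_0z_t\|\les(\kappa+T_0^{-1})X_3+T_0(X_0+X_2).
\end{equation}

\emph{The equation for $Lw$.} With $Q=|\nabla w_t|_a^2-(\partial_\psi w_t)^2$, we have
\begin{align*}
LG={}&F_\tau'(v)Lw_t+\big(F_\tau'(v)-F_\tau'(Y)\big)PY-\big(F_\tau''(v)-F_\tau''(Y)\big)|\nabla Y|_a^2\\
&-F_\tau''(v)\big(2a\nabla Y\cdot\nabla w_t+Q\big).
\end{align*}
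Put $\omega(t)=(1+4B+n_2)^{p-2}$, so that $|F_\tau''(v)|\les\omega$.

The second and third terms are bounded by $\omega|w_t|Y_1$, where $Y_1$ is axisymmetric and $\|Y_1\|\les\tau^{-\nu}$. For $p\ge3$ this follows from $\|Y\|_{H^2}\le1$. For $p<3$ use \eqref{reg}, the inequality $(|Y|+\tau)^{-2\nu}\le\tau^{-\nu}|Y|^{-\nu}$, and
$$\int|Y|^{-2\nu}|\nabla Y|^4\les\|Y\|_{L^\infty}^{2-2\nu}\|\nabla^2Y\|^2 .$$
This inequality is of Lions--Villani type \cite{LV}. To prove it, write $(1-2\nu)|Y|^{-2\nu}\nabla Y=\nabla(|Y|^{-2\nu}Y)$, regularized at $Y=0$. Integration by parts bounds the left side by $C\int|Y|^{1-2\nu}|\nabla Y|^2|\nabla^2Y|$, and Cauchy--Schwarz finishes the proof. So these two terms have $L^2$ norm $O(\omega\tau^{-\nu}(n_1+n_2))$.

On $\Co$, the last line of the formula for $LG$ contains only $\xi$-derivatives. We apply \eqref{GN} in $\xi$ on $\Co$, with values in $L^2_\psi$ for the cross term, and we apply it in $x$ and in $\psi$ on $\Ou$. This gives
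$$\|a\nabla Y\cdot\nabla w_t\|\les\big((n_1+n_2)X\big)^{1/2},\qquad\|F_\tau''(v)Q\|\les\kappa(X_0+X_2)+\omega n_2X .$$
Altogether,
\begin{equation}\label{X2}
\|LG-V_0Lw_t\|\les\kappa(X_0+X_2)+\omega\Big(n_2X+\tau^{-\nu}(n_1+n_2)+\big((n_1+n_2)X\big)^{1/2}\Big).
\end{equation}

\emph{Conclusion.} Let $Z=X_0+X_2+T_0^{-2}X_3$, so that $X\le T_0^2Z$. Choose $C_2$ with $T_0^2\int\omega\le m^{C_2}$, and bound the square root in \eqref{X2} by $m^{-C_2}X+m^{C_2}(n_1+n_2)$. Since $q\ge p-1$, H\"older's inequality gives
$$\int\omega(n_1+n_2)/S\le m^CJ,\qquad T_0^2\int\omega n_2\le m^C\Lambda^{-1/4}\le1 .$$
Lemma \ref{Lgr}, \eqref{X3} and \eqref{X2} yield
$$\frac ZS(t)\les m^C\tau^{-\nu}(1+J)+\int_0^t\big(\kappa+T_0^{-1}+m^{-C_2}T_0^2\omega+T_0^2\omega n_2\big)\frac ZS\,dt' .$$
The coefficient has integral $O(\log m)$, so Gronwall's inequality gives the bound for $X$. Inserting these bounds in the estimates for the source terms gives the bounds for $\mathbf X_0$, $\mathbf X_1$ and $\mathbf X$.
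\end{proof}

Next we compare $w$ with the ordinary differential equation. Put $R_\pm=\frac12(w_t\mp w_\psi)$, so that $w_t=R_++R_-$.

\begin{lemma}\label{LC}
Under \eqref{H}, for $t\le t_1$ and $(\xi,\psi_0)\in\Co$,
$$|R_\pm(t,\xi,\psi_0\pm t)-W_\tau(t,\xi,\psi_0)|\le m^C\tau^{-\nu}(1+J)\Lambda^{-1/6}b(t).$$
\end{lemma}

\begin{proof}
We treat $R_+$; the other case is symmetric. Write $\ell=\tau^{-\nu}(1+J)$. On $\Co$ we have
$$2(\partial_t\pm\partial_\psi)R_\pm=G+\Delta_\sigma w,\qquad\sup_\psi\|\Delta_\sigma w\|_{L^2_\xi}\les\|Lw\|_{H^1(\T)}\le m^C\ell S .$$
The characteristics of $R_-$ cross the line $\psi=\psi_0+t$ transversally. Integrating along them over $I$, we get
$$\|R_-(t,\xi,\psi_0+t)\|_{L^2(I;L^2_\xi)}\les\sup_IX_0+\|G+\Delta_\sigma w\|_{L^1(I;L^2(\Co))}\le m^C\ell S .$$

Along that line, $Z=R_+-W_\tau$ vanishes at $t=0$ and satisfies
$$2Z'=\widetilde V(Z+R_-)+\Delta_\sigma w .$$
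Here $\widetilde V$ is the mean of $F_\tau'$ between $Y+W_\tau$ and $Y+w_t$. So $|\widetilde V|\le m^C$ and $|\widetilde V-V_0|\les\kappa[n_0]$. By \eqref{int} and \eqref{log}, we obtain $\|Z\|_{L^2_\xi}\le m^C\ell\Lambda^{-1/2}b$.

In the variables $(\xi,\Lambda\psi)$, the $H^2$ norm of $R_+$ on $\Co$ is $O(\Lambda^{1/2}(X_0+X_1+X_2))$. Sobolev embedding and Lemma \ref{LW} give $\|Z\|_{C^{1/2}_\xi}\le m^C\ell b$. The two-dimensional inequality $\|Z\|_{L^\infty}\les\|Z\|_{L^2}^{1/3}\|Z\|_{C^{1/2}}^{2/3}$ completes the proof.
\end{proof}

\begin{lemma}\label{Lfin}
Let $A$ be large in terms of $p$ and $N$. For every $\tau=2^{-j}\tau_1$, $j\ge0$, the solution $w_\tau$ exists on $[0,T_0]$ and satisfies \eqref{H} there. Moreover,
\begin{equation}\label{close}
|R_\pm(t,\xi,\psi_0\pm t)-W(t,\xi,\psi_0)|\le b(t)/2\qquad\text{on }\Co .
\end{equation}
\end{lemma}

\begin{proof}
Fix $j_0$. We run one continuity argument for all $j\le j_0$ together. Suppose that \eqref{H} holds for all of them on $[0,t_1]$, and let $J_*$ be the largest of their values of $J$. By \eqref{J} and Lemma \ref{LE},
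$$J(w_{\tau_1})\le m^C(1+J_*)^{s/2}.$$
If $p\ge3$, all the $w_\tau$ coincide.

If $p<3$, put $z=w_{\tau/2}-w_\tau$. By \eqref{reg} and \eqref{kap},
$$\Box z=\widetilde Vz_t+O(\tau^{p-1}|\partial_tw_\tau|),\qquad\int_0^{t_1}\|\widetilde V-V_0\|_{L^\infty}dt\les\log m .$$
Lemma \ref{Lgr} gives $\mathbf X_0(z)\le m^C\tau^{p-1}S$. Lemma \ref{LE} gives $\mathbf X_1(z)\le m^CS$ and $\mathbf X(z)\le m^C\tau^{-\nu}(1+J_*)S$. In this case $s=1+O(\iota)$ and $p-1-\nu>1/2$. So \eqref{J} yields
$$J(z)\le m^C\tau^{1/8}(1+J_*)^{s/2}.$$
Summing over $\tau$, we find in both cases $J_*\le m^C(1+J_*)^{s/2}$. Since $s<2$, it follows that
$$J_*\le m^C\le\tfrac12\Lambda^{1/4}.$$

If $p\ge3$, or if $\tau\ge\frac12\Lambda^{-1/6}$, the error in Lemma \ref{LC} is now at most $m^C\Lambda^{-1/12}b$. For $p<3$ and smaller $\tau$ we use the anisotropic Sobolev inequality
$$\|v\|_{L^\infty(\Co)}\les\|v\|^{1/4}\big(\|v\|+\|\partial_\psi^2v\|\big)^{1/4}\big(\|v\|+\|\Delta_\sigma v\|\big)^{1/2},$$
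where the norms on the right are taken in $L^2(\T)$. Applied to $z_t$ and $z_\psi$, it gives
$$\|(z_t,z_\psi)\|_{L^\infty(\Co)}\le m^C\tau^{(p-1)/4-\nu/2}\Lambda^{1/2}S=m^C\tau^{(p-2)/2}b .$$
The sum of these bounds over $\tau\le\Lambda^{-1/6}$ is at most $m^C\Lambda^{-(p-2)/12}b$.

For large $A$, these estimates and Lemma \ref{LW} prove \eqref{close}. By \eqref{W} we then have $|w_t|\le3B$ on $\Co$. Both hypotheses in \eqref{H} are thus strictly improved. Since $\|Pw\|_E\le X_2+\Lambda^2X_1$ stays bounded, the solutions continue up to $T_0$. Finally, $j_0$ was arbitrary.
\end{proof}

\noindent\textbf{End of the proof.}
Given $p$, $K$ and $\eta$, choose $N>K+10$ so that $(p-1)N/(N-K)<p-1+\eta$. Next choose $A\ge C_1$ as in Lemmas \ref{LE} and \ref{Lfin}. Then choose $\Theta\ge1$ with $\gamma_0\Theta\ge2AK$. Let $u$ be the solution of \eqref{P} with data
$$f=U_0(0),\qquad g=v_0(0)+2\chi_*(\Lambda\psi)\varpi(\xi).$$
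These data are smooth and supported in $\mathcal K$. Since $b(0)=\delta m^{-\gamma\Theta/2}\le\delta\Lambda^{-K}$ and $\tau_1^{-1}\le\Lambda$,
$$\|f\|_{H^K}+\|g\|_{H^K}\le C_K\big(\delta m^K+b(0)\Lambda^K\big)\le2C_Km^{K-N}.$$

Suppose that $T(f,g)>T_0+2$, and put $w=u-U$. If $p\ge3$, then $w=w_\tau$. If $p<3$, then
$$\Box(w-w_\tau)=\widetilde V\partial_t(w-w_\tau)+O(\tau^{p-1}|\partial_tw_\tau|),$$
where $\widetilde V$ is bounded in $L^1(0,T_0;L^\infty)$ uniformly in $\tau$. So $w_\tau\to w$ in the energy norm as $j\to\infty$. In both cases $w$ satisfies \eqref{close} and $\|w\|_E\le m^CS$.

On $\Co$ we have $u_t\mp u_\psi=Y+2R_\pm$ and $|Y|\les\delta$. By \eqref{W}, at time $T_0$,
$$\|u\|_E\le1,\qquad u_t\pm u_\psi\ge-1\ \text{ on }D\times S^1,\qquad u_t-u_\psi\ge m^{18}\ \text{ on }D\times\{T_0\bmod2\pi\}.$$
Lemma \ref{Lblow} with $r=m^{-2}$ gives a contradiction. Hence
$$T(f,g)\le\Theta m^{N(p-1)}\log m+2 .$$
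For small $\varepsilon$, let $m$ be the least integer with $2C_Km^{K-N}\le\varepsilon$. By the choice of $N$, we get $T(f,g)\le\varepsilon^{-(p-1)-\eta}$. Theorem \ref{T1} is proved. \qed

\section{The proof of Theorem \ref{T2}}

Put $Z(t)=\|u\|_E+\|Pu\|_E$. Then $Z(0)\les\varepsilon$ and $\|u_t\|_{L^\infty}\les\|u_t\|_{H^2}\les Z$. The energy inequality for $u$ and $Pu$, together with \eqref{tame}, gives
$$Z(t)\le Z(0)+C\int_0^tZ^p\,dt' .$$
So $Z\les\varepsilon$ as long as $t\le c\,\varepsilon^{-(p-1)}$. In particular $u_t$ stays bounded, and the solution exists up to that time. \qed

\end{document}
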